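# A short proof of Naidu's classification of Morita equivalent pointed fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naidu determined when the dual of $\mathrm{Vec}_G^\omega$ with respect to a module category is pointed, computed the group and associator of the dual, and deduced the Morita classification of pointed fusion categories. We derive all of this from one elementary lemma: a twisted equivariant bundle on a transitive $G$-set, together with its morphisms, is determined by one fibre. No structure theory of fusion categories is used. Uribe's symmetric form of the classification follows from one explicit coboundary.

## 1. Introduction

### Previous proofs

The theorem below is due to Naidu [N, Theorems 3.4, 4.5, 4.9 and 5.8]. His proof has three parts.

1. He constructs explicit Shapiro isomorphisms in degrees one and two, and checks their equivariance.
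2. He obtains the criterion for pointedness by counting invertible objects. This uses the theorems of [ENO] that the dual of a fusion category is a fusion category of the same Frobenius–Perron dimension.
3. He verifies a 2-cocycle identity, identifies the resulting group with the group of invertible objects, and computes the associator of a skeleton.

Uribe [U] retains this argument, including the dimension count. He uses the double complex of the Lyndon–Hochschild–Serre spectral sequence to put the answer in symmetric form.

A second route realizes the dual as a category of bimodules over a twisted group algebra. Ostrik [O, Proposition 3.1] describes its simple objects by double cosets and projective representations. Gelaki and Naidu [GN, §5] make this explicit and find the group of invertible objects. Their argument needs long identities in $\omega$, and they do not compute the associator.

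In related work, Galindo and Plavnik [GP] characterize the invertible bimodule categories between two given pointed categories, and Tachikawa [T] gives a physical derivation of the symmetric formulas.

### What is new

The contribution is a short, self-contained proof of the full theorem, with Naidu's exact formulas. It occupies Section 3. Beyond the definitions, it uses only Maschke's theorem and the fact that a finite group is abelian exactly when all its irreducible representations are one-dimensional.

The saving comes from using a single lemma three times.

- Applied to all objects, it gives semisimplicity and the pointedness criterion. This replaces the results of [ENO] and the dimension count.
- Applied to line bundles, it gives the cochains that appear in the statement. This replaces the Shapiro and equivariance lemmas.
- Applied to morphisms, it gives the tensor structure in closed form. The group law and the associator then come from one identity, (8), restricted to a subgroup and to a transversal respectively. Neither cocycle condition needs a separate calculation.

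Section 4 obtains Uribe's theorem without a double complex or spectral sequence.

The ingredients have precedents. The lemma is a standard fact about twisted representations of groupoids (compare [W]), and we prove it. Reduction to stabilizers is Ostrik's idea. The description of module functors by matrices is also known; see for example [L]. The representatives $F_a$ below, and the normalization of isomorphisms at a base point, are taken from [N].

## 2. Statement

The field $k$ is algebraically closed of characteristic zero. Groups are finite, functors are $k$-linear, and module categories are finite semisimple right module categories.

A *cochain* on a right $G$-set $X$ is a function $f(x;g_1,\dots,g_n)\in k^\times$. All cochains are normalized, that is, equal to $1$ when some $g_i=1$. The coboundaries we need are

$$
\delta\gamma(x;g,s)=\frac{\gamma(x;g)\,\gamma(xg;s)}{\gamma(x;gs)},\qquad
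\delta\mu(x;g,s,t)=\frac{\mu(xg;s,t)\,\mu(x;g,st)}{\mu(x;gs,t)\,\mu(x;g,s)} .
$$

Ordinary group cochains are those independent of $x$.

The category $\mathrm{Vec}_G^\omega$ has simple objects $g\in G$, and its associator $(g\otimes s)\otimes t\to g\otimes(s\otimes t)$ is the scalar $\omega(g,s,t)$. Write $(G,\omega)\cong(G',\omega')$ if some group isomorphism identifies the cohomology classes of $\omega$ and $\omega'$. By the definition of a tensor functor, this holds exactly when $\mathrm{Vec}_G^\omega$ and $\mathrm{Vec}_{G'}^{\omega'}$ are tensor equivalent.

The simple objects of an indecomposable module category form a transitive $G$-set $K=H\backslash G$. Fix identifications $x\otimes g\cong xg$, using the unit constraint when $g=1$. The constraint $(x\otimes g)\otimes s\to x\otimes(g\otimes s)$ is then a scalar $\mu(x;g,s)$, and the pentagon axiom says

$$\delta\mu=\omega .$$

Conversely, each such pair $(H,\mu)$ defines an indecomposable module category $\mathcal M(H,\mu)$. The *dual* $\mathcal D(H,\mu)$ is the category of its module endofunctors, with composition as tensor product. A tensor category is *Morita equivalent* to $\mathrm{Vec}_G^\omega$ if it is tensor equivalent to some $\mathcal D(H,\mu)$.

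Write $\bar g=Hg$, and write $1\in K$ for the trivial coset. Choose coset representatives $u(x)$ with $u(1)=1$, and put $\kappa(y,g)=u(y)\,g\,u(yg)^{-1}\in H$. Then

$$
\kappa(y,gs)=\kappa(y,g)\,\kappa(yg,s),\qquad \kappa(1,h)=h\quad(h\in H),\qquad \kappa(1,u(z))=1. \tag{1}
$$

If $H$ is normal, then $K$ is a group and $\kappa(y,h)=u(y)hu(y)^{-1}$. For $\rho\in\widehat H=\mathrm{Hom}(H,k^\times)$ we then put $\rho^y(h)=\rho(\kappa(y,h))$.

Call $(H,\mu)$ *admissible* if $H$ is abelian and normal and, for every $x\in K$, the 2-cocycle

$$\lambda_x(h,h')=\frac{\mu(x;h,h')}{\mu(1;h,h')}$$

on $H$ is a coboundary.

**Theorem 1 (Naidu).**

**(a)** *The category $\mathcal D(H,\mu)$ is pointed if and only if $(H,\mu)$ is admissible.*

**(b)** *Let $(H,\mu)$ be admissible. For each $x\in K$ the equation*

$$
\delta\gamma(y;g,s)=\frac{\mu(xy;g,s)}{\mu(y;g,s)} \tag{2}
$$

*has a solution $\gamma=\eta_x$. Choose any solutions, with $\eta_1=1$, and put*

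$$
\tau(x,y,g)=\frac{\eta_x(y;g)\,\eta_y(1;g)}{\eta_{xy}(1;g)},\qquad
\nu(x,y)=\tau(x,y,\cdot)|_H,\qquad
\epsilon(x,y,z)=\tau(x,y,u(z)). \tag{3}
$$

*Then $\nu(x,y)\in\widehat H$, and the formulas*

$$
(\rho,x)(\sigma,y)=\bigl(\nu(x,y)\,\rho^y\sigma,\ xy\bigr), \tag{4}
$$

$$
\varpi\bigl((\rho,x),(\sigma,y),(\chi,z)\bigr)=\epsilon(x,y,z)\,\rho\bigl(\kappa(y,u(z))\bigr) \tag{5}
$$

*define a group $\Lambda=\widehat H\rtimes_\nu K$ and a 3-cocycle on it. There is a tensor equivalence $\mathcal D(H,\mu)\simeq\mathrm{Vec}_\Lambda^\varpi$. In particular, the Grothendieck ring of the dual is $\mathbb Z[\Lambda]$.*

**(c)** *The category $\mathrm{Vec}_{G'}^{\omega'}$ is Morita equivalent to $\mathrm{Vec}_G^\omega$ if and only if $(G',\omega')\cong(\Lambda,\varpi)$ for some admissible pair $(H,\mu)$ with $\delta\mu=\omega$.*

In the notation of [N], we have $\lambda_x=\psi({}^x\mu/\mu)$ and $\tau(x,y,g)=\tilde\nu(x,y)(g)(1)$. Naidu also lists the condition that $\omega|_H$ be a coboundary. It follows from $\delta\mu=\omega$ by evaluating at $1\in K$.

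## 3. Proof of Theorem 1

### The lemma

Let $\lambda$ be a 2-cocycle on a right $G$-set $X$. A *$\lambda$-bundle* is a family of finite-dimensional vector spaces $V_p$, $p\in X$, with linear maps $T_g:V_p\to V_{pg}$ such that

$$T_1=\mathrm{id},\qquad T_sT_g=\lambda(p;g,s)\,T_{gs}\quad\text{on }V_p .$$

Morphisms are families of linear maps commuting with the $T_g$. Each fibre $V_o$ is a right projective representation of the stabilizer of $o$, with multiplier $\lambda(o;\cdot,\cdot)$.

**Lemma.** *If $X$ is transitive, then $V\mapsto V_o$ is an equivalence from the category of $\lambda$-bundles to the category of these projective representations.*

*Proof.* Form a groupoid with object set $X$ and arrows $(\xi,g):p\to pg$, where $\xi\in k^\times$. The arrow $(\xi,g)$ followed by $(\xi',s)$ is $(\xi\xi'\lambda(p;g,s),gs)$. Associativity is the equation $\delta\lambda=1$.

A $\lambda$-bundle is a representation of this groupoid in which the central arrows $(\xi,1)$ act by $\xi$. A projective representation is the same thing for the full subgroupoid on $o$.

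Choose arrows $e_p:o\to p$ with $e_o=\mathrm{id}$. A projective representation $W$ extends to a bundle: put $V_p=W$ and let $f:p\to q$ act as $e_q^{-1}fe_p$. An intertwiner $\phi:V_o\to V'_o$ has only one possible extension, namely $\phi_p=e_p\phi e_p^{-1}$. This extension commutes with $f$ because $\phi$ commutes with $e_q^{-1}fe_p$. ∎

### Proof of (a)

An endofunctor $F$ of $\mathcal M(H,\mu)$ is given by a matrix of vector spaces:

$$F(y)=\bigoplus_{x\in K}V_{x,y}\otimes x .$$

Morphisms $F(y)\otimes g\to F(y\otimes g)$ are families of linear maps $T_g:V_{x,y}\to V_{xg,yg}$. The module functor axioms require that $T_1=\mathrm{id}$ and that the two maps $(F(y)\otimes g)\otimes s\to F(y\otimes(g\otimes s))$ agree. The latter condition reads

$$\mu(y;g,s)\,T_sT_g=\mu(x;g,s)\,T_{gs}\quad\text{on }V_{x,y}.$$

Module transformations are the families of linear maps commuting with the $T_g$. Thus $\mathcal D=\mathcal D(H,\mu)$ is the category of $\lambda$-bundles on $K\times K$, where

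$$\lambda\bigl((x,y);g,s\bigr)=\frac{\mu(x;g,s)}{\mu(y;g,s)} .$$

This is a cocycle because $\delta\lambda=\omega/\omega=1$.

Every orbit in $K\times K$ contains a point $(x,1)$. Its stabilizer is $H_x=\{h\in H: xh=x\}$, and the multiplier there is $\lambda_x$. By the Lemma and Maschke's theorem for projective representations, $\mathcal D$ is semisimple. The simple objects supported on the orbit of $(x,1)$ correspond to the irreducible $\lambda_x$-representations $W$ of $H_x$, and there is at least one. For the corresponding functor $F$,

$$
F(1)\ \text{ has length }\ [H:H_x]\,\dim W. \tag{6}
$$

A module endofunctor $F$ is invertible exactly when $F(1)$ is simple. Necessity is clear. Conversely, if $F(1)$ is simple, so is every $F(y)\cong F(1)\otimes u(y)$. The resulting $G$-map $K\to K$ is bijective by transitivity, so $F$ is an equivalence.

By (6), $\mathcal D$ is therefore pointed exactly when

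- $H_x=H$ for all $x$, that is, $H$ is normal; and
- for all $x$, every irreducible $\lambda_x$-representation of $H$ is one-dimensional.

Since $\lambda_1=1$, the second condition at $x=1$ says that $H$ is abelian. For general $x$, a one-dimensional $\lambda_x$-representation is precisely a cochain with coboundary $\lambda_x$. Dividing by such a cochain turns $\lambda_x$-representations into ordinary ones. Hence the two conditions are equivalent to admissibility. ∎

### Proof of (b)

The orbit of $(x,1)$ is now $\{(xy,y):y\in K\}$. A line bundle on it, with a basis chosen in each fibre, is the functor $y\mapsto xy$ equipped with scalars $T_g=\gamma(y;g)$ that satisfy (2). Denote this object by $[\gamma,x]$. By (a), every simple object has this form, and every $x$ occurs. In particular the $\eta_x$ exist.

The composite $[\gamma,x]\circ[\gamma',x']$ is the functor $y\mapsto xx'y$ with scalars $\gamma(x'y;g)\,\gamma'(y;g)$.

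By the Lemma, $[\gamma,x]\cong[\gamma',x]$ exactly when $\gamma(1;h)=\gamma'(1;h)$ for all $h\in H$. In that case there is a unique isomorphism $\alpha:[\gamma,x]\to[\gamma',x]$ with component $\alpha(1)=1$. Call it the *based* isomorphism. Since it commutes with $T_{u(z)}$, its components are

$$
\alpha(z)=\frac{\gamma'(1;u(z))}{\gamma(1;u(z))}. \tag{7}
$$

For $a=(\rho,x)\in\widehat H\times K$, put

$$F_a=[\gamma_a,x],\qquad \gamma_a(y;g)=\eta_x(y;g)\,\rho(\kappa(y,g)).$$

By (1), $\gamma_a$ solves (2), and $\gamma_a(1;h)=\eta_x(1;h)\rho(h)$ for $h\in H$. Any two one-dimensional $\lambda_x$-representations differ by a unique character. So the $F_a$ list the simple objects without repetition.

Let $a=(\rho,x)$ and $b=(\sigma,y)$. By the definition of $\tau$, the scalars of $F_aF_b$ at the base point are

$$
\gamma_a(y;g)\,\gamma_b(1;g)=\eta_{xy}(1;g)\cdot\tau(x,y,g)\,\rho(\kappa(y,g))\,\sigma(\kappa(1,g)). \tag{8}
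$$

*The group law: take $g=h\in H$.* The right side of (8) becomes $\eta_{xy}(1;h)\cdot\bigl(\nu(x,y)\rho^y\sigma\bigr)(h)$. Since $F_aF_b$ is isomorphic to an object in our list, $\nu(x,y)$ is a character and $F_aF_b\cong F_{ab}$, with $ab$ given by (4). Thus (4) is the multiplication in the group of isomorphism classes of invertible objects.

*The associator: take $g=u(z)$.* Now $\kappa(1,g)=1$ and $\gamma_{ab}(1;g)=\eta_{xy}(1;g)$. By (7) and (8), the based isomorphism $J_{a,b}:F_{ab}\to F_aF_b$ has components

$$J_{a,b}(z)=\epsilon(x,y,z)\,\rho\bigl(\kappa(y,u(z))\bigr).$$

This is $\varpi(a,b,c)$ for any $c=(\chi,z)$. We claim that

$$
(J_{a,b}F_c)\circ J_{ab,c}=\varpi(a,b,c)\,(F_aJ_{b,c})\circ J_{a,bc}. \tag{9}
$$

Both sides are morphisms $F_{abc}\to F_aF_bF_c$, so by the Lemma it suffices to compare them at $1\in K$. There $J_{ab,c}$, $J_{a,bc}$ and $F_aJ_{b,c}$ all have component $1$, because the $J$'s are based. The remaining component is $J_{a,b}(F_c(1))=J_{a,b}(z)=\varpi(a,b,c)$. This proves (9).

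Equation (9) says that $\varpi$ is the associator of $\mathcal D$ in the bases $J_{a,b}$. It is therefore a 3-cocycle, by the pentagon axiom in $\mathcal D$. Moreover, (9) is the axiom that makes $a\mapsto F_a$, together with $J$, a tensor functor $\mathrm{Vec}_\Lambda^\varpi\to\mathcal D$. The unit conditions hold because $F_1=\mathrm{id}$ and $J_{1,a}=J_{a,1}=\mathrm{id}$. Both categories are semisimple and the functor is bijective on simple objects, so it is an equivalence. ∎

### Proof of (c)

If $\mathrm{Vec}_{G'}^{\omega'}\simeq\mathcal D(H,\mu)$, then $(H,\mu)$ is admissible by (a), and $(G',\omega')\cong(\Lambda,\varpi)$ by (b). Conversely, if $(G',\omega')\cong(\Lambda,\varpi)$ for an admissible pair, then (b) gives $\mathrm{Vec}_{G'}^{\omega'}\simeq\mathrm{Vec}_\Lambda^\varpi\simeq\mathcal D(H,\mu)$. ∎

This completes the proof of Naidu's theorem. The remaining sections give consequences.

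## 4. The symmetric form

The function $\tau$, which determines the dual, also represents the class of $\omega$. This yields [U, Theorem 3.9].

Let $H$ be an abelian normal subgroup of $G$ with quotient $K$. Given normalized cochains $\nu:K^2\to\widehat H$ and $\epsilon:K^3\to k^\times$, write $g_i=h_iu(x_i)$ and set

$$
\theta(g_1,g_2,g_3)=\nu(x_1,x_2)(h_3)\,\epsilon(x_1,x_2,x_3). \tag{10}
$$

Since $g_3g_4=h_3\,\kappa(x_3,h_4)\,\kappa(x_3,u(x_4))\,u(x_3x_4)$, we have

$$
\delta\theta(g_1,g_2,g_3,g_4)=
\frac{\nu(x_2,x_3)\,\nu(x_1,x_2x_3)}{\nu(x_1x_2,x_3)\,\nu(x_1,x_2)^{x_3}}(h_4)\cdot
\frac{\delta\epsilon(x_1,x_2,x_3,x_4)}{\nu(x_1,x_2)\bigl(\kappa(x_3,u(x_4))\bigr)} .
$$

Taking $h_4=1$ first, we see that $\theta$ is a cocycle exactly when

$$
\nu\in Z^2(K,\widehat H)\quad\text{and}\quad
\delta\epsilon(x_1,x_2,x_3,x_4)=\nu(x_1,x_2)\bigl(\kappa(x_3,u(x_4))\bigr). \tag{11}
$$

**Theorem 2 (Uribe).** *The category $\mathrm{Vec}_{G'}^{\omega'}$ is Morita equivalent to $\mathrm{Vec}_G^\omega$ if and only if there are $H,\nu,\epsilon$ satisfying (11) such that $\omega$ is cohomologous to (10) and $(G',\omega')\cong(\Lambda,\varpi)$, where $\Lambda$ and $\varpi$ are given by (4) and (5).*

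*Proof.* Suppose the categories are Morita equivalent, and take the data of Theorem 1. The function $\tau(x,y,\cdot)$ is the value at $1\in K$ of a ratio of two solutions of (2) for $xy$. Such a ratio is a 1-cocycle on $K$, so

$$\tau(x,y,hu(z))=\nu(x,y)(h)\,\epsilon(x,y,z).$$

Hence $\theta(g,s,t)=\tau(\bar g,\bar s,t)$. Define a 2-cochain on $G$ by

$$\beta(g,s)=\frac{\mu(1;g,s)}{\eta_{\bar g}(1;s)} .$$

Using $\omega(g,s,t)=\delta\mu(1;g,s,t)$, and then (2) at $y=1$, we obtain

$$
\frac{\omega}{\delta\beta}(g,s,t)
=\frac{\mu(\bar g;s,t)}{\mu(1;s,t)}\cdot
\frac{\eta_{\bar s}(1;t)\,\eta_{\bar g}(1;st)}{\eta_{\bar g\bar s}(1;t)\,\eta_{\bar g}(1;s)}
=\frac{\eta_{\bar g}(\bar s;t)\,\eta_{\bar s}(1;t)}{\eta_{\bar g\bar s}(1;t)}
=\theta(g,s,t).
$$

So $\theta$ is a cocycle cohomologous to $\omega$, and (11) follows.

Conversely, we may assume $\omega=\theta$. This cocycle depends on its first two arguments only through their images in $K$. Put

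$$\mu(x;g,s)=\theta(u(x),g,s),\qquad \eta_x(y;g)=\theta(u(x),u(y),g).$$

The cocycle identity at $(u(x),g,s,t)$ is $\delta\mu=\omega$. At $(u(x),u(y),g,s)$ it is (2). Restricting (2) to $y=1$ and $g,s\in H$ shows that $(H,\mu)$ is admissible. Since $\eta_x(1;g)=1$, formula (3) returns the given $\nu$ and $\epsilon$. Now apply Theorem 1(c). ∎

## 5. Two complements

**The untwisted case.** Let $\omega=1$, and let $\mu_0$ be the restriction of $\mu(1;\cdot,\cdot)$ to $H$. By (1),

$$\mu'(y;g,s)=\mu_0\bigl(\kappa(y,g),\kappa(yg,s)\bigr)$$

is a cocycle on $K$ with the same restriction. The Lemma extends the trivial representation of $H$ to a $(\mu/\mu')$-line bundle, so $\mu/\mu'$ is a coboundary. After rescaling the identifications $x\otimes g\cong xg$, we may therefore take $\mu=\mu'$.

For $H$ abelian and normal, $\lambda_x$ is then the $u(x)$-conjugate of $\mu_0$ divided by $\mu_0$. Admissibility thus says that the class $[\mu_0]\in H^2(H,k^\times)$ is $G$-invariant. This is condition (3′) of [N, Theorem 3.4]. Taking also $\omega'=1$ in Theorem 1(c) gives [N, Corollary 5.9].

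**Duals that are not pointed.** For an arbitrary pair $(H,\mu)$, let $L$ be the set of $x\in N_G(H)/H$ for which $\lambda_x$ is a coboundary. By (6), $L$ is the set of values $F(1)$ of invertible objects $F$, so it is a subgroup of $N_G(H)/H$. It acts on $K$ by left multiplication, commuting with $G$.

The proof of (b) applies unchanged to the invertible objects, which are now labelled by $\widehat H\times L$. Hence the maximal pointed subcategory of any group-theoretical category $\mathcal D(H,\mu)$ is $\mathrm{Vec}^{\varpi}_{\widehat H\rtimes_\nu L}$, with $\nu$ and $\varpi$ given by (3) and (5). This gives the group of invertible objects, found in other coordinates in [GN, Theorem 5.2], together with its associator.

## References

Statement numbers refer to the arXiv versions.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[GP] C. Galindo and J. Y. Plavnik, *Tensor functors between Morita duals of fusion categories*, arXiv:1407.2783.

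[GN] S. Gelaki and D. Naidu, *Some properties of group-theoretical categories*, J. Algebra 322 (2009); arXiv:0709.4326.

[L] F. Lischka, *Generalised 6j symbols over the category of G-graded vector spaces*, arXiv:2409.09055.

[N] D. Naidu, *Categorical Morita equivalence for group-theoretical categories*, Comm. Algebra 35 (2007); arXiv:math/0605530.

[O] V. Ostrik, *Module categories over the Drinfeld double of a finite group*, Int. Math. Res. Not. (2003); arXiv:math/0202130.

[T] Y. Tachikawa, *On gauging finite subgroups*, arXiv:1712.09542.

[U] B. Uribe, *On the classification of pointed fusion categories up to weak Morita equivalence*, Pacific J. Math. 290 (2017), 437–466; arXiv:1511.05522.

[W] S. Willerton, *The twisted Drinfeld double of a finite group via gerbes and finite groupoids*, Algebr. Geom. Topol. 8 (2008), 1419–1457.
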